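# Bounded atoms for Hardy spaces of complex elliptic operators: all $A_\infty$ weights and sharp ranges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L=-\operatorname{div}A\nabla$ have bounded, measurable, complex coefficients. We prove that the Hardy space defined by the heat maximal function of $L$ has a decomposition into bounded, compactly supported atoms, for every $0<p<\infty$ and every $w\in A_\infty$. For each of the other square functions and maximal functions considered by Martell and Prisuelos-Arribas, we find the optimal range of $(p,w)$ in which it defines the same space. Our examples also show that the exponent $p_+(L)^*$ in the Poisson square function estimate of Auscher, Hofmann and Martell is sharp.

## 1. Introduction

### 1.1. Setting

Let $A$ be a bounded measurable complex matrix function on $\mathbb R^n$ with $\operatorname{Re}A\xi\cdot\bar\xi\ge\lambda|\xi|^2$ for some $\lambda>0$, and let $L=-\operatorname{div}A\nabla$ on $L^2$. Let $(p_-,p_+)\subset(1,\infty)$ be the largest open interval of exponents $q$ for which $e^{-tL}$ is uniformly bounded on $L^q$. For integers $m\ge0$ put
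$$p_m^*=\frac{np_+}{n-(2m+1)p_+}\quad\text{if }(2m+1)p_+<n,\qquad p_m^*=\infty\quad\text{otherwise}.$$
Thus $p_0^*$ is the Sobolev exponent of $p_+$. For $w\in A_\infty$ put
$$r_w=\inf\{r\ge1:w\in A_r\},\qquad s_w=\inf\{s\ge1:w\in RH_{s'}\}.$$

For a function $F$ on $\mathbb R^{n+1}_+$ let
$$\mathcal A^\alpha F(x)=\Big(\iint_{|x-y|<\alpha t}|F(y,t)|^2\frac{dy\,dt}{t^{n+1}}\Big)^{1/2},\qquad \mathcal A=\mathcal A^1 .$$
The tent space $T^q$ has norm $\|\mathcal AF\|_q$. Given $f\in L^2$, set $u_H=e^{-t^2L}f$ and $u_P=e^{-t\sqrt L}f$. For $X\in\{H,P\}$, the functionals of [MP2] are
$$N_Xf(x)=\sup_{|x-y|<t}t^{-n/2}\|u_X(\cdot,t)\|_{L^2(B(y,t))},\qquad S_{m,X}f=\mathcal A\big((t^2L)^mu_X\big)\quad(m\ge1),$$
$$G_{m,X}f=\mathcal A\big(t\nabla_y(t^2L)^mu_X\big),\qquad \mathcal G_{m,X}f=\mathcal A\big(t\nabla_{y,t}(t^2L)^mu_X\big)\quad(m\ge0).$$
We call $m$ the *order* of the functional, and give $N_X$ order $0$.

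### 1.2. Previous results

The unweighted theory is due to Hofmann and Mayboroda [HM], with extensions in [HMM, JY]. It is based on molecules.

**Weights.** Martell and Prisuelos-Arribas [MP2, Theorems 3.9–3.11] proved that all the functionals above define the same molecular space $H^1_L(w)$ when $p_-r_ws_w<p_+$. Under the same condition, [P] treats $0<p<1$ and $p_-r_w<p<p_+/s_w$.

Bui, Cao, Ky, Yang and Yang [BCKYY] characterize the $S_{1,H}$ space by molecules when $p\le1$ and $ps_w<p_+$. They also obtain heat maximal function characterizations under a reverse Hölder condition. The extension to ball quasi-Banach function spaces [SHYY, LYYY] rests on a molecular theorem with the analogous restriction in terms of $p_+$.

**Atoms.** For nonnegative self-adjoint operators, compactly supported atoms are obtained from finite propagation speed [HLMMY]. Bounded atoms are obtained when there are also Gaussian bounds [SY, DKKP]. A general complex $L$ has neither property.

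**The Poisson semigroup.** Auscher, Hofmann and Martell [AHM] proved that $\mathcal G_{m,P}$ is bounded on $L^p$ for $p_-<p<p_m^*$, and left the optimality of $p_0^*$ open. Auscher and Egert [AE] solve the Dirichlet problem for $p_-<p<p_0^*$ and describe their ranges as likely to be sharp. The counterexamples in [May] concern a larger maximal function, built from $L^p$ averages.

### 1.3. New results

Fix an integer $M\ge1$. For a ball $B$ let
$$\mathcal Z(B)=\{L^Mb:\ b\in D(L^M),\ \operatorname{supp}b\subset\overline B\}.$$
An *$M$-atom on $B$* is a function $a\in\mathcal Z(B)$ with $\|a\|_\infty\le1$. It is supported in $\overline B$. We do not require $b$ to be bounded. Write $\mathcal M$ for the uncentered Hardy–Littlewood maximal operator.

**Theorem 1.** Let $M\ge1$, $0<\theta\le1$ and $X\in\{H,P\}$. Every $f\in L^2$ can be written as $f=\sum_j\lambda_ja_j$, with convergence in $L^2$ and almost everywhere, where $\lambda_j\ge0$, each $a_j$ is an $M$-atom on a ball $B_j$, and
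$$\sum_j\lambda_j^\theta\,\mathbf 1_{B_j}\le C\,\mathcal M\big((N_Xf)^\theta\big)\quad\text{pointwise}.$$
The constant depends only on $n$, $M$, $\theta$ and ellipticity.

With $\underline p=\min\{1,p\}$, define
$$\|f\|_{\rm at}=\inf\Big\|\Big(\sum_j\lambda_j^{\underline p}\,\mathbf 1_{B_j}\Big)^{1/\underline p}\Big\|_{L^p(w)},$$
where the infimum is over all $L^2$-convergent decompositions of $f$ into $M$-atoms. For $p\le1$ this is the usual quantity $\inf(\sum_j\lambda_j^pw(B_j))^{1/p}$.

**Theorem 2.** Let $0<p<\infty$, $w\in A_\infty$ and $M>\frac n2\big(\max\{1,r_w/p\}-1/p_-\big)$. Then
$$\|Tf\|_{L^p(w)}\approx\|f\|_{\rm at}\qquad(f\in L^2)\tag{1}$$
in each of the following cases.

| Type | Functional $T$ | Condition |
|---|---|---|
| I | $N_H,\ G_{0,H},\ \mathcal G_{0,H}$ | none |
| II | $N_P,\ G_{0,P},\ \mathcal G_{0,P}$ | $ps_w<p_0^*$ |
| III | $S_{m,X},\ G_{m,X},\ \mathcal G_{m,X}$ with $m\ge1$ | $ps_w<p_+$ |

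The three functionals of type II have mutually equivalent $L^p(w)$ norms for all $p$ and $w$.

It is known that $p_+=\infty$ if $n\le2$, and that $p_+>2n/(n-2)$ if $n\ge3$ [A]. The conditions in the table are sharp, endpoints included, for every possible finite value of $p_+$.

**Theorem 3.** Let $n\ge3$ and $2n/(n-2)<q<\infty$. There is an operator $L$ with $p_+=q$ for which the following hold.

1. Let $0<p<\infty$, $s\ge1$ and $w=|x|^{n/s-n}$, so that $s_w=s$. For each functional $T$, (1) holds if and only if the condition in the table holds.
2. If $p_m^*\le p<\infty$, no Poisson functional of order $m$ is bounded on $L^p(\mathbb R^n)$.

To my knowledge, the atomic decomposition is new for general $L$ even when $p=1$ and $w=1$. Rows I and II of Theorem 2 go beyond the restriction $ps_w<p_+$ of the earlier characterizations, and Theorem 3(2) answers the question left in [AHM]. Row III extends the known range $ps_w<p_+$ to all the remaining functionals and all $p$. Theorem 3 concerns particular operators, and we do not claim its conclusions for every $L$.

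We define Hardy spaces by completion from $L^2$, whereas [MP2] completes from $L^q(w)$ with $p_-r_w<q<p_+/s_w$. When such a $q$ exists, the two completions agree. Indeed, our atoms lie in $L^q(w)$, and the molecules constructed in the proof of [MP2, Proposition 5.1] lie in $L^2$. So the intersection of the two classes is dense in each.

## 2. Quoted results

We write $\langle g\rangle_E=(|E|^{-1}\int_E|g|^2)^{1/2}$, and $\nabla$ for the spatial gradient.

**(F1)** [A] We have $p_-<2<p_+$ and $p_-(L^*)=p_+(L)'$. For $p_-<\rho\le q<p_+$ and $k\ge0$,
$$\|\mathbf 1_F(t^2L)^ke^{-t^2L}(\mathbf 1_Eg)\|_q\lesssim t^{n/q-n/\rho}e^{-c\operatorname{dist}(E,F)^2/t^2}\|g\|_\rho .$$
In particular $\|N_Hg\|_\infty\lesssim\|g\|_\infty$. Conversely, if $q>2$ and $\|e^{-t^2L}\|_{2\to q}\lesssim t^{n/q-n/2}$, then $q\le p_+$.

**(F2)** All the functionals are bounded on $L^2$, and the heat functionals are bounded on $L^q$ for $p_-<q<\infty$ [MP1, Theorems 1.12, 1.13; MP2, Proposition 7.1].

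**(F3)** Write $T\preceq T'$ if $\|Tf\|_{L^p(w)}\lesssim\|T'f\|_{L^p(w)}$ for $f\in L^2$. The following hold for $0<p<\infty$ and $w\in A_\infty$ [MP2, Lemma 4.4, Proposition 7.2; MP1, Theorems 1.14, 1.15].

- (a) $S_{m+1,X}\preceq G_{m,X}$ for $m\ge0$.
- (b) $G_{0,H}\preceq N_H$ and $\mathcal G_{0,P}\preceq N_P$.
- (c) $\mathcal G_{0,P}\preceq\mathcal G_{0,H}$ if $ps_w<p_0^*$.
- (d) $T\preceq S_{1,H}$ for every heat functional of order $m\ge1$. The same holds for Poisson functionals of order $m\ge1$ if $ps_w<p_m^*$.

**(F4)** (Extrapolation; [MP1, Lemma 3.3].) Let $1<q<\infty$. If $T\preceq T'$ for $p=1$ and all $w\in RH_{q'}$, then $T\preceq T'$ whenever $ps_w<q$.

We also use the duality $(T^q)^*=T^{q'}$ [CMS], the equivalence of apertures in $L^p(w)$ [MP1], and the weighted vector-valued maximal inequality [AJ].

## 3. Three local lemmas

Call $h$ *regular* on an open set if $h,Lh,\dots,L^{M-1}h\in W^{1,2}_{\rm loc}$ and $L^Mh\in L^2_{\rm loc}$ there, each application of $L$ being understood weakly. For a ball $B$ of radius $r$ set
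$$[h]_B=\sum_{j=0}^{M-1}\Big(r^{2j}\|L^jh\|_{L^2(B)}+r^{2j+1}\|\nabla L^jh\|_{L^2(B)}\Big).$$
Let $L'=-\operatorname{div}A^{\mathsf T}\nabla$, and define $[\phi]'_B$ in the same way using $L'$. Let $\mathcal P(B)$ be the space of $\phi\in L^2(B)$ that are regular for $L'$ and satisfy $(L')^M\phi=0$ in $B$.

These functions play the role of the polynomials in the classical moment conditions. Cancellation against harmonic-type functions is used on manifolds in [MMV].

**Lemma 4.** If $h$ is regular on $2B$, then
$$[h]_B\lesssim r^{-n/2}\|h\|_{L^1(2B)}+r^{2M}\|L^Mh\|_{L^2(2B)}.$$

*Proof.* Scale to $r=1$. Take $\eta\in C_c^\infty(2B)$ with $\mathbf 1_B\le\eta\le1$, and let $k=n+1$. Put $h_j=L^jh$ and
$$I_{2j}=\|\eta^{k+2j}h_j\|_2\quad(j\le M),\qquad I_{2j+1}=\|\eta^{k+2j+1}\nabla h_j\|_2\quad(j<M).$$
Test $Lh_j=h_{j+1}$ against $\eta^{2k+4j+2}\bar h_j$ for $0\le j<M$. Test $Lh_{j-1}=h_j$ against $\eta^{2k+4j}\bar h_j$ for $1\le j<M$. These give, for odd and even $i$ respectively,
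$$I_i^2\lesssim I_{i-1}(I_i+I_{i+1}),\qquad 1\le i<2M.$$
Hence $I_i\le\varepsilon I_{i+1}+C_\varepsilon I_{i-1}$ for every $\varepsilon>0$. Induction on $i$ gives $I_i\le\varepsilon I_{i+1}+C_\varepsilon I_0$, and so $I_i\lesssim I_0+I_{2M}$ for all $i$.

With $\vartheta=k/(k+1)$, the Hölder and Sobolev inequalities give
$$I_0\le\|\eta^{k+1}h\|_{2(n+1)/n}^{\vartheta}\|h\|_{L^1(2B)}^{1-\vartheta}\lesssim(I_0+I_1)^\vartheta\|h\|_{L^1(2B)}^{1-\vartheta}.$$
By Young's inequality, $I_0\lesssim I_{2M}+\|h\|_{L^1(2B)}$. ∎

The $L^1$ norm in Lemma 4 is what produces bounded atoms, even though solutions may be unbounded.

**Lemma 5.** Let $\Lambda$ be a linear functional on $\mathcal P(2B)$ with $|\Lambda\phi|\le K|B|^{1/2}[\phi]'_B$. Then there is a function $\mu$ vanishing outside $2B$ with $\|\mu\|_\infty\lesssim K$ and $\Lambda\phi=\int\mu\phi$ for all $\phi\in\mathcal P(2B)$.

*Proof.* Lemma 4 for $L'$ gives $|\Lambda\phi|\lesssim K\|\phi\|_{L^1(2B)}$. Apply the Hahn–Banach theorem in $L^1(2B)$. ∎

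**Lemma 6.** The space $\mathcal Z(B)$ is closed in $L^2$. If $g=L^Mb$ with $b\in D(L^M)$ supported in $\overline B$, then
$$\|L^jb\|_2\lesssim r^{2(M-j)}\|g\|_2\qquad(0\le j\le M).\tag{2}$$
If $g\in L^2$ vanishes outside $B$ and $\int g\phi=0$ for all $\phi\in\mathcal P(B)$, then $g\in\mathcal Z(B)$.

*Proof.* If $v\in D(L)$ is supported in $\overline B$, then so is $Lv$. Ellipticity and Poincaré's inequality give $\|v\|_2\lesssim r^2\|Lv\|_2$. This proves (2). Since $L$ is closed, (2) shows that $\mathcal Z(B)$ is closed.

For the last assertion, let $L_B$ and $L'_B$ be the Dirichlet realizations on $B$. Put $b_j=L_B^{-j}g$, extended by zero. Given $\psi\in W^{1,2}(\mathbb R^n)$, write $\psi=\psi_0+\psi_1$ on $B$, with $\psi_0\in W_0^{1,2}(B)$ and $L'\psi_1=0$ in $B$. For $1\le j\le M$,
$$\int A\nabla b_j\cdot\nabla\psi=\int_Bb_{j-1}\psi_0=\int b_{j-1}\psi-\int_Bg\,(L_B')^{1-j}\psi_1 .$$
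The last integral vanishes because $(L_B')^{1-j}\psi_1\in\mathcal P(B)$. Thus $Lb_j=b_{j-1}$ on all of $\mathbb R^n$, and $g=L^Mb_M$. ∎

## 4. Proof of Theorem 1

Let $\mathcal D_k$ be the dyadic cubes of side $2^{-k}$, and let $\delta_k=\sqrt n\,2^{-k}$. For $Q\in\mathcal D_k$ with center $x_Q$, put $B_Q=B(x_Q,\delta_k)$.

**Proposition 7.** Suppose that for each $k\in\mathbb Z$ we have $f=v_k+L^Mh_k$ with $v_k\in L^2$ and $h_k\in D(L^M)$. Suppose also that
$$\Theta(x)=\sup_k\Big(\langle v_k\rangle_{B(x,40\delta_k)}+4^{kM}\langle h_k\rangle_{B(x,40\delta_k)}\Big)$$
belongs to $L^2$. Then $f=\sum\lambda_ja_j$ in $L^2$ and almost everywhere, with $M$-atoms $a_j$ on balls $B_j$, and $\sum\lambda_j^\theta\mathbf 1_{B_j}\le C_\theta\Theta^\theta$ for every $\theta>0$.

*Proof.* **Step 1: bounded approximations.** Let $Q\in\mathcal D_k$. Apply Lemma 5 to $\phi\mapsto\int_Qv_k\phi$. We get $\rho_Q$ vanishing outside $2B_Q$, with $\|\rho_Q\|_\infty\lesssim\langle v_k\rangle_Q$. By Lemma 6,
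$$v_k\mathbf 1_Q-\rho_Q=L^Me_Q,\qquad \operatorname{supp}e_Q\subset\overline{2B_Q},\qquad\|e_Q\|_2\lesssim4^{-kM}\|v_k\|_{L^2(Q)}.$$
Put $f_k=\sum_{Q\in\mathcal D_k}\rho_Q$ and $e_k=\sum_{Q\in\mathcal D_k}e_Q$. By (2) and bounded overlap, $e_k\in D(L^M)$. We have
$$f=f_k+L^M(h_k+e_k),\qquad |f_k(x)|\lesssim\Theta(z)\quad\text{if }|x-z|\le14\delta_k.\tag{3}$$

In particular $(f_k)$ is bounded in $L^2$. Since $\|h_k+e_k\|_2\lesssim4^{-kM}\|\Theta\|_2$, testing against the dense set $D((L')^M)$ shows that $f_k\to f$ weakly as $k\to\infty$. Since $\|f_k\|_\infty\lesssim2^{kn/2}\|\Theta\|_2$, we have $f_k\to0$ weakly as $k\to-\infty$.

**Step 2: splitting the differences.** We claim that
$$f_{k+1}-f_k=\sum_{Q\in\mathcal D_k}\alpha_Q,\qquad\alpha_Q\in\mathcal Z(3B_Q),\qquad\|\alpha_Q\|_\infty\lesssim\Theta(z)\quad\text{if }|z-x_Q|\le10\delta_k.\tag{4}$$
By (3), $f_{k+1}-f_k=L^MU$ with $U=h_k+e_k-h_{k+1}-e_{k+1}$. For $\phi\in\mathcal P(B)$, write $U_j=L^jU$ and $\phi_i=(L')^i\phi$, and put
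$$J(\phi)=\sum_{i+j=M-1}\big(\phi_i\,A\nabla U_j-U_j\,A^{\mathsf T}\nabla\phi_i\big).$$
Let $\eta\in C_c^\infty(B)$. Test $LU_j=U_{j+1}$ against $\eta\phi_i$ and $L'\phi_i=\phi_{i+1}$ against $\eta U_j$. Subtracting and summing over $i+j=M-1$ gives Green's formula
$$\int\eta\,(L^MU)\,\phi=\int\nabla\eta\cdot J(\phi).\tag{5}$$

Take a partition of unity $\eta_Q\in C_c^\infty(\frac32Q)$, $Q\in\mathcal D_k$, with $0\le\eta_Q\le1$ and $|\nabla\eta_Q|\lesssim2^k$. Put
$$\omega_{QR}=\eta_R\nabla\eta_Q-\eta_Q\nabla\eta_R .$$
Then $\omega_{RQ}=-\omega_{QR}$ and $\sum_R\omega_{QR}=\nabla\eta_Q$. Also $\omega_{QR}=0$ unless $Q$ and $R$ are distinct and touch. By the Cauchy–Schwarz inequality and Lemma 4,
$$\Big|\int\omega_{QR}\cdot J(\phi)\Big|\lesssim4^{kM}[U]_{B_Q}[\phi]'_{B_Q}\lesssim\Big(4^{kM}\langle U\rangle_{2B_Q}+\langle L^MU\rangle_{2B_Q}\Big)|B_Q|^{1/2}[\phi]'_{B_Q}.$$

For each unordered touching pair choose an order $(Q,R)$. Represent this functional by a bounded function $\mu_{QR}$ using Lemma 5, and set $\mu_{RQ}=-\mu_{QR}$. Both vanish outside $2B_Q\subset3B_Q\cap3B_R$. Set $\mu_{QR}=0$ for all other pairs, and define
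$$\alpha_Q=\eta_Q\,L^MU-\sum_R\mu_{QR}.$$
By antisymmetry, $\sum_Q\alpha_Q=L^MU$. By (5), $\alpha_Q$ annihilates $\mathcal P(3B_Q)$, so $\alpha_Q\in\mathcal Z(3B_Q)$ by Lemma 6. Finally,
$$\|\alpha_Q\|_\infty\lesssim\|f_{k+1}-f_k\|_{L^\infty(3B_Q)}+4^{kM}\langle U\rangle_{3B_Q}\lesssim\sum_{l=k}^{k+1}\Big(\langle v_l\rangle_{6B_Q}+4^{lM}\langle h_l\rangle_{6B_Q}\Big).$$
If $|z-x_Q|\le10\delta_k$, then $6B_Q\subset B(z,40\delta_{k+1})$. This proves (4).

**Step 3: telescoping.** This step adapts an idea of Calderón [C], also used in [SY, DKKP]. The sets $O_i=\{\Theta>2^i\}$ are open and have finite measure. Let $d_i(x)=\operatorname{dist}(x,O_i^c)$ and
$$\mathcal E_i=\bigcup_k\{Q\in\mathcal D_k:d_i(x_Q)>10\delta_k\},\qquad\mathcal F_i=\mathcal E_i\setminus\mathcal E_{i+1}.$$
By (4), $\|\alpha_Q\|_\infty\lesssim2^i$ when $Q\notin\mathcal E_i$. Moreover $|O_i|\to0$ as $i\to\infty$. Hence every $Q$ with $\alpha_Q\ne0$ belongs to exactly one $\mathcal F_i$.

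We claim that for every finite interval $I\subset\mathbb Z$,
$$\Big|\sum_{k\in I}\ \sum_{Q\in\mathcal D_k\setminus\mathcal E_i}\alpha_Q(x)\Big|\lesssim2^i.\tag{6}$$
Only cubes with $|x-x_Q|\le3\delta_k$ contribute. There are three cases.

- If $d_i(x)\le7\delta_k$, the inner sum is $f_{k+1}(x)-f_k(x)$. These $k$ form an interval, so their terms telescope. The two end terms are $O(2^i)$ by (3).
- If $d_i(x)>13\delta_k$, the inner sum is zero.
- At most one other $k$ remains, and it contributes $O(2^i)$.

This proves (6). Subtracting the sums for $i$ and $i+1$ shows that (6) also holds with the inner sum taken over $\mathcal D_k\cap\mathcal F_i$.

**Step 4: the atoms.** Take a Whitney covering of $O_i$ by balls $B_{ij}=B(x_{ij},r_{ij})$ of bounded overlap, with $r_{ij}=d_i(x_{ij})/2$. Choose it together with functions $\zeta_{ij}\ge0$ supported in $\frac15B_{ij}$ such that $\sum_j\zeta_{ij}=\mathbf 1_{O_i}$ and $|\nabla\zeta_{ij}|\lesssim r_{ij}^{-1}$. Put
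$$g_{ij}^K=\sum_{-K\le k<K}\ \sum_{Q\in\mathcal D_k\cap\mathcal F_i}\zeta_{ij}(x_Q)\,\alpha_Q .$$
In each nonzero term, $10\delta_k<d_i(x_Q)\le\frac{11}5r_{ij}$, and therefore $3B_Q\subset B_{ij}$. So $g^K_{ij}\in\mathcal Z(B_{ij})$, and we may restrict the sum to those $k$ with $\delta_k\le r_{ij}$.

In this restricted sum, replacing $\zeta_{ij}(x_Q)$ by $\zeta_{ij}(x)$ changes the value at $x$ by at most
$$C2^i\sum_{\delta_k\le r_{ij}}\delta_k/r_{ij}\lesssim2^i.$$
Step 3 now gives $\|g_{ij}^K\|_\infty\le C_02^i$. Also $\sum_{i,j}g_{ij}^K=f_K-f_{-K}$.

Along a diagonal subsequence, each $g_{ij}^K$ converges weakly in $L^2$ to some $g_{ij}$. Then $\|g_{ij}\|_\infty\le C_02^i$, and $g_{ij}\in\mathcal Z(B_{ij})$ by Lemma 6. For every $\theta>0$,
$$\sum_{i,j}2^{i\theta}\mathbf 1_{B_{ij}}\lesssim\sum_i2^{i\theta}\mathbf 1_{O_i}\lesssim\Theta^\theta .$$
Since $\Theta\in L^2$, the case $\theta=1$ shows that $\sum g_{ij}$ converges absolutely almost everywhere and in $L^2$. It also lets us pass to the weak limit termwise, by dominated convergence. By Step 1, $\sum g_{ij}=f$. Take $\lambda_{ij}=C_02^i$ and $a_{ij}=g_{ij}/\lambda_{ij}$. ∎

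*Proof of Theorem 1.* An $(M+1)$-atom is an $M$-atom, so we may assume $2M>n/\theta$. Let $r=2^{-k}$. Put
$$(D,N,\tau)=(L,M,r^2)\quad\text{if }X=H,\qquad (D,N,\tau)=(\sqrt L,2M,r)\quad\text{if }X=P.$$
In both cases $(\tau D)^N=r^{2M}L^M$. Choose $\chi\in C_c^\infty([0,1))$ equal to $\sigma^{N-1}/(N-1)!$ on $[0,\frac12]$, and set
$$h_k=r^{2M}\int_0^1\chi(\sigma)e^{-\sigma\tau D}f\,d\sigma,\qquad v_k=-\int_{1/2}^1\chi^{(N)}(\sigma)e^{-\sigma\tau D}f\,d\sigma .$$
Integrating by parts $N$ times gives $h_k\in D(L^M)$ and $f=v_k+L^Mh_k$. Moreover
$$|v_k|+r^{-2M}|h_k|\lesssim\int_0^r(t/r)^{2M}|u_X(\cdot,t)|\,\frac{dt}t .$$

For $t\le r$, cover $B(x,40\delta_k)$ by balls $B_l\subset B(x,41\delta_k)$ of radius $t$ and bounded overlap. We have $\langle u_X(\cdot,t)\rangle_{B_l}\lesssim\inf_{B_l}N_Xf$. Since $\ell^\theta\subset\ell^2$,
$$\langle u_X(\cdot,t)\rangle_{B(x,40\delta_k)}\lesssim\Big(\frac tr\Big)^{n/2}\Big(\sum_l\inf_{B_l}(N_Xf)^\theta\Big)^{1/\theta}\lesssim\Big(\frac tr\Big)^{n/2-n/\theta}\mathcal M\big((N_Xf)^\theta\big)(x)^{1/\theta}.$$
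Hence $\Theta^\theta\lesssim\mathcal M((N_Xf)^\theta)$. By (F2), $\Theta\in L^2$, and Proposition 7 applies. ∎

## 5. Square functions control maximal functions

Put $C_0(B)=B$ and $C_j(B)=2^jB\setminus2^{j-1}B$ for $j\ge1$. The next lemma is a standard use of the tent space decomposition of [CMS].

**Lemma 8.** Let $2\le q<\infty$, $w\in RH_{q'}$ and $\beta>nr_w$. Let $\mathcal T:T^2\to L^2$ be bounded, nonnegative and sublinear. Suppose that
$$\|\mathcal TF\|_{L^q(C_j(B))}\lesssim2^{-j\beta}|2^jB|^{1/q}\qquad(j\ge0)$$
whenever $F$ is supported in $B\times(0,r_B)$ and $\|\mathcal AF\|_q\le|B|^{1/q}$. Then $\|\mathcal TF\|_{L^1(w)}\lesssim\|\mathcal AF\|_{L^1(w)}$ for all $F\in T^2$.

*Proof.* For $F$ as in the hypothesis, the Hölder and reverse Hölder inequalities give
$$\|\mathcal TF\|_{L^1(w)}\lesssim\sum_j2^{-j\beta}w(2^jB)\lesssim w(B).$$

For general $F\in T^2$ let $O_i=\{\mathcal AF>2^i\}$, and let $Q_{ij}$ be the Whitney cubes of $\{\mathcal M\mathbf 1_{O_i}>\frac12\}$. Let $T_{ij}$ be the set of $(y,t)$ with $y\in Q_{ij}$ and
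$$|B(y,t)\cap O_i|>\tfrac12|B(y,t)|\ge|B(y,t)\cap O_{i+1}|.$$
These sets are disjoint. Outside their union, $\mathcal AF$ vanishes on at least half of $B(y,t)$, so $F=0$ almost everywhere there by Fubini's theorem. Thus $F=\sum F\mathbf 1_{T_{ij}}$ in $T^2$.

There is a ball $B_{ij}\supset Q_{ij}$ of comparable size that contains $B(y,t)$ for all $(y,t)\in T_{ij}$. For any $G\in T^{q'}$,
$$\iint_{T_{ij}}|FG|\frac{dy\,dt}t\lesssim\int_{B_{ij}\setminus O_{i+1}}\mathcal AF\,\mathcal AG\lesssim2^i|B_{ij}|^{1/q}\|\mathcal AG\|_{q'}.$$
By duality, $\|\mathcal A(F\mathbf 1_{T_{ij}})\|_q\lesssim2^i|B_{ij}|^{1/q}$. Therefore
$$\|\mathcal TF\|_{L^1(w)}\lesssim\sum_{i,j}2^iw(B_{ij})\lesssim\sum_i2^iw(O_i)\lesssim\|\mathcal AF\|_{L^1(w)}.\qquad∎$$

Fix an even $\varphi\in C_c^\infty(B(0,1))$ with integral $1$, and write $\psi_t=t^{-n}\psi(\cdot/t)$ for any function $\psi$.

**Lemma 9.** Let $\psi\in C_c^\infty(B(0,1))$ have integral zero. For $F\in T^2$ put
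$$\Psi F(x)=\sup_{t>0}\Big|\int_t^\infty\psi_s*F(\cdot,s)(x)\,\frac{ds}s\Big|.$$
Then $\|\Psi F\|_{L^1(w)}\lesssim\|\mathcal AF\|_{L^1(w)}$ for every $w\in A_\infty$.

*Proof.* Let $g=\int_0^\infty\psi_s*F(\cdot,s)\,ds/s$. By duality with the classical area integral, $\|g\|_q\lesssim\|\mathcal AF\|_q$ for $1<q<\infty$. We have
$$|\psi_s-\varphi_t*\psi_s|\lesssim ts^{-n-1}\mathbf 1_{B(0,2s)}\quad(s>t),\qquad|\varphi_t*\psi_s|\lesssim st^{-n-1}\mathbf 1_{B(0,2t)}\quad(s\le t).$$
Compare the truncated integral with $\varphi_t*g$. By the Cauchy–Schwarz inequality, the first kernel contributes at most $C\mathcal A^2F$. After averaging $|F(\cdot,s)|$ over balls of radius $s$, the second contributes at most $C\mathcal M(\mathcal AF)$. Hence
$$\Psi F\lesssim\mathcal Mg+\mathcal A^2F+\mathcal M(\mathcal AF).$$
So $\Psi:T^q\to L^q$ is bounded for $2\le q<\infty$. If $F$ is supported in $B\times(0,r_B)$, then $\Psi F$ vanishes outside $2B$. Apply Lemma 8 with $q$ so large that $w\in RH_{q'}$. ∎

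**Proposition 10.** For $X\in\{H,P\}$, we have $N_X\preceq G_{0,X}$ for all $0<p<\infty$ and $w\in A_\infty$.

*Proof.* Write $u=u_X$ and $W=|t\nabla u|+|t^2\nabla\partial_tu|$. We first show that, for all $p$ and $w$,
$$\|\mathcal AW\|_{L^p(w)}\lesssim\|G_{0,X}f\|_{L^p(w)}.\tag{7}$$
For $X=H$ we have $\mathcal AW\le G_{0,H}f+2G_{1,H}f$, so (7) follows from (F3)(a),(d).

For $X=P$, one-dimensional interpolation on each interval $I=(2^k,2^{k+1})$ gives
$$\int_I|t^2\nabla\partial_tu|^2dt\lesssim\int_I\big(|t\nabla u|^2+|t^3\nabla\partial_t^2u|^2\big)dt .$$
The function $\partial_t^2u=Lu$ solves the elliptic equation $\partial_t^2v=Lv$. Caccioppoli's inequality on Whitney boxes therefore gives $\mathcal AW\lesssim\mathcal A^{\alpha}(t\nabla u)+\mathcal A^\alpha(t^2Lu)$ for a fixed $\alpha$. Now (F3)(a) gives (7). In both cases (7) and (F2) show that $W\in T^2$.

The fundamental theorem of calculus on $(t,2t)$ gives $\langle t\nabla u(\cdot,t)\rangle_{B(x,2t)}\lesssim\mathcal A^2W(x)$. By Poincaré's inequality,
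$$N_Xf(x)\lesssim\sup_{t>0}|\varphi_t*u(\cdot,t)(x)|+\mathcal A^2W(x).\tag{8}$$

Let $\xi(x)=x\varphi(x)$. Both $\xi$ and $\nabla\varphi$ have integral zero. With dot products understood,
$$(t\partial_t\varphi_t)*v=-\xi_t*(t\nabla v),\qquad\varphi_t*(t^2Lv)=-(\nabla\varphi)_t*(tA\nabla v).$$
If $X=H$, put $V=u$ and $c=2$. If $X=P$, put $V=u-t\partial_tu$ and $c=1$. In both cases $t\partial_tV=-ct^2Lu$, and so
$$t\partial_t(\varphi_t*V)=c\,(\nabla\varphi)_t*(tA\nabla u)-\xi_t*(t\nabla V).$$
Here $|tA\nabla u|+|t\nabla V|\lesssim W$. Also $\varphi_t*V\to0$ as $t\to\infty$, because $V(\cdot,t)$ is bounded in $L^2$. Lemma 9 gives
$$\big\|\sup_t|\varphi_t*V|\big\|_{L^1(w)}\lesssim\|\mathcal AW\|_{L^1(w)}.\tag{9}$$

For $X=P$ we must also bound $\varphi_t*(u-V)$. We have
$$t^2\partial_t(\varphi_t*\partial_tu)=-(\nabla\varphi)_t*(tA\nabla u)-\xi_t*(t^2\nabla\partial_tu).$$
Integrating from $t$ to $\infty$,
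$$|t\varphi_t*\partial_tu(x)|\lesssim\int_t^\infty\frac ts\,\langle W(\cdot,s)\rangle_{B(x,s)}\frac{ds}s\lesssim\mathcal AW(x).$$
Together with (7)–(9), this proves the proposition for $p=1$ and all $w\in A_\infty$. Apply (F4) with $q$ arbitrarily large. ∎

**Proposition 11.** If $m\ge1$ and $ps_w<p_+$, then $N_H\preceq S_{m,X}$ for $X\in\{H,P\}$.

*Proof.* By (F4) it suffices to treat $p=1$ and $w\in RH_{q'}$, where $2\le q<p_+$. Choose an integer $K>nr_w/2$ and put
$$\pi F=\int_0^\infty(t^2L)^Ke^{-t^2L}F(\cdot,t)\frac{dt}t .$$
By duality and (F2) for $L^*$, the operator $\pi$ maps $T^2$ to $L^2$ and $T^q$ to $L^q$. The Calderón reproducing formula gives $f=c\,\pi((t^2L)^mu_X)$. So it suffices to check the hypothesis of Lemma 8 for $\mathcal T=N_H\pi$ and $\beta=2K$.

All constants are invariant under translation and scaling, so take $B=B(0,1)$. For $F$ as in Lemma 8, $\int_0^1\|F(\cdot,t)\|_2^2\,dt/t\lesssim1$. Let $g=\pi F$. The bound $\|N_Hg\|_q\lesssim1$ handles $j\le5$.

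Let $R=2^j$ with $j\ge6$, and let $x\in C_j(B)$. For $s\ge1$, (F1) gives
$$\langle e^{-s^2L}g\rangle_{B(x,2s)}\lesssim s^{-n/2}e^{-cR^2/s^2}\int_0^1(t/s)^{2K}\|F(\cdot,t)\|_2\frac{dt}t\lesssim R^{-2K}.$$
For $s<1$, split $g=g'+g''$ with $g'=g\mathbf 1_{B(0,R/4)}$. By (F1), the contribution of $g'$ at $x$ is $O(e^{-cR^2})$, and
$$\|N_Hg''\|_q\lesssim\|g''\|_q\lesssim\int_0^1t^{n/q-n/2}e^{-cR^2/t^2}\|F(\cdot,t)\|_2\frac{dt}t\lesssim e^{-c'R^2}.$$
These bounds give the hypothesis of Lemma 8. ∎

## 6. Proof of Theorem 2

Apply Theorem 1 with $\theta<\min\{1,p/r_w\}$. Since $\mathcal M$ is bounded on $L^{p/\theta}(w)$ and $\theta\le\underline p$,
$$\|f\|_{\rm at}\lesssim\|N_Xf\|_{L^p(w)}\qquad(X=H,P).\tag{10}$$

For the converse, choose $\rho\in(p_-,2]$ so that $\beta=2M/n+1/\rho>\max\{1,r_w/p\}$. Let $a=L^Mb$ be an atom on $B=B(x_B,r)$. By (2), $\|b\|_\rho\lesssim r^{n\beta}$. If $|x-x_B|\ge4r$, then (F1) gives
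$$\langle e^{-t^2L}a\rangle_{B(x,2t)}\lesssim(r/t)^{n\beta}e^{-c|x-x_B|^2/t^2}\lesssim(r/|x-x_B|)^{n\beta}.$$
Since $a$ is bounded, we also have $N_Ha\lesssim1$ everywhere. Hence $N_Ha\lesssim(\mathcal M\mathbf 1_B)^\beta$.

Let $f=\sum\lambda_ja_j$ in $L^2$. Then $N_Hf\le\sum\lambda_jN_Ha_j$. The vector-valued maximal inequality in $L^{p\beta}(w;\ell^\beta)$ gives
$$\|N_Hf\|_{L^p(w)}\lesssim\Big\|\sum_j\lambda_j\mathbf 1_{B_j}\Big\|_{L^p(w)}.$$
Thus $\|N_Hf\|_{L^p(w)}\lesssim\|f\|_{\rm at}$, which proves (1) for $N_H$.

*Type I.* Proposition 10 and (F3)(a),(b) give
$$N_H\preceq G_{0,H}\le\mathcal G_{0,H}\le G_{0,H}+2S_{1,H}\preceq G_{0,H}\preceq N_H .$$

*Type II.* Proposition 10 and (F3)(b) give $N_P\preceq G_{0,P}\le\mathcal G_{0,P}\preceq N_P$ for all $p$ and $w$. The lower bound in (1) is (10). The upper bound follows from (F3)(c) and type I.

*Type III.* By (F3)(a), each such $T$ satisfies $S_{m',X}\preceq T$ for some $m'\ge1$. Proposition 11 gives $N_H\preceq T$. By (F3)(d), $T\preceq S_{1,H}\preceq N_H$. ∎

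## 7. Proof of Theorem 3

We use operators of the type found by Maz'ya, Nazarov and Plamenevskii and by Frehse [F]; see also [HMM, May].

### 7.1. The operator

Let $\kappa\in\mathbb C\setminus(-\infty,0]$. All powers below are principal. Let $\Pi(x)$ be the orthogonal projection onto the direction of $x$, and put
$$A=\kappa^{-1/2}\Pi+\kappa^{1/2}(I-\Pi).$$
This matrix is elliptic because $\operatorname{Re}\kappa^{\pm1/2}>0$. In polar coordinates,
$$L=-\kappa^{-1/2}\Big(\partial_r^2+\frac{n-1}r\partial_r+\frac{\kappa}{r^2}\Delta_{S^{n-1}}\Big).$$
Put
$$\nu_\ell=\Big(\tfrac{(n-2)^2}4+\kappa\ell(\ell+n-2)\Big)^{1/2},\qquad\gamma=\nu_0-\min_{\ell\ge0}\operatorname{Re}\nu_\ell .$$
We have $\operatorname{Re}\nu_\ell>0$, and $\operatorname{Re}\nu_\ell\to\infty$ locally uniformly in $\kappa$. Hence $\gamma$ is continuous in $\kappa$. It vanishes at $\kappa=1$, and it tends to $\nu_0=(n-2)/2$ as $\kappa\to-\nu_0^2/(n-1)$. We can therefore fix $\kappa$ with $\gamma=n/q$.

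Let $\ell$ attain the minimum, and let $Y\ne0$ be a spherical harmonic of degree $\ell$. Put
$$\sigma=\nu_\ell-\nu_0,\qquad E(x)=|x|^\sigma Y(x/|x|),\qquad d=n+2\sigma .$$
Then $\operatorname{Re}\sigma=-\gamma$, $\operatorname{Re}d>2$ and $E\in W^{1,2}_{\rm loc}$. If $g$ is a smooth function of $r^2$, direct calculation gives
$$L(Eg)=-\kappa^{-1/2}E\,\Big(\partial_r^2+\frac{d-1}r\partial_r\Big)g.\tag{11}$$
This holds weakly across the origin, since a point has zero capacity.

### 7.2. Proof that $p_+\ge q$

Let $h\in W^{1,2}(B(0,R))$ solve $Lh=0$. Its spherical harmonic component of degree $k$ has radial part a combination of $r^{-\nu_0\pm\nu_k}$. Finite energy excludes the minus sign. By orthogonality,
$$\langle h\rangle_{B(0,R/2)}\le2^\gamma\langle h\rangle_{B(0,R)}.$$

Let $\|f\|_2=1$, $v=e^{-L}f$ and $m_j(R)=\langle L^jv\rangle_{B(0,R)}$. Subtract from $L^jv$ the solution $z\in W^{1,2}_0(B(0,R))$ of $Lz=L^{j+1}v$. This gives
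$$m_j(R/2)\le2^\gamma m_j(R)+CR^2m_{j+1}(R).$$
For $\beta>\gamma$ and $R\le2$, iteration shows that $m_{j+1}(R)\lesssim R^{-\beta-2}$ implies $m_j(R)\lesssim R^{-\beta}$. We start from $m_j(R)\le C_jR^{-n/2}$, which holds for all $j$. After finitely many steps we get $m_j(R)\le C_{j,\beta}R^{-\beta}$ for every $\beta>\gamma$.

Away from $0$ the coefficients are smooth, with scale-invariant bounds. With $\varrho=\frac12\min\{1,|x|\}$, interior regularity gives
$$|v(x)|\lesssim\sum_{j\le n}\varrho^{2j}\langle L^jv\rangle_{B(x,\varrho)}\lesssim\max\{1,|x|^{-\beta}\}.$$
Since also $\|v\|_2\le1$, the operator $e^{-L}$ maps $L^2$ to $L^\rho$ for $2\le\rho<q$. The matrix $A$ is dilation invariant, so (F1) gives $p_+\ge q$.

For the rest of the proof let $w=|x|^{n/s-n}$, and fix an integer $J>n/p$. Then $(1+|x|)^{-J}\in L^p(w)$. For $\beta>0$, the function $|x|^{-\beta}$ fails to be in $L^p(w)$ near $0$ exactly when $ps\ge n/\beta$.

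### 7.3. Failure at and above $p_+$

Let $\chi\in C_c^\infty(B(0,1))$ be radial and equal to $1$ near $0$. Put $f=L^J(E\,r^{2J}\chi)$. By (11), $f=cE$ near $0$, where
$$c=(-\kappa^{-1/2})^J\prod_{j=1}^J2j(2j+d-2)\ne0.$$
In particular $Lf$ vanishes near $0$, and is therefore bounded.

By (F1), $\langle t^2Le^{-t^2L}f\rangle_{B(x,t)}\lesssim\min\{t^2,t^{-n/2}\}$ for all $x$. For $|x|\ge4$ the same quantity is $O(t^{-2J-n/2}e^{-c|x|^2/t^2})$. Hence $S_{1,H}f\lesssim(1+|x|)^{-J}$, so $S_{1,H}f\in L^p(w)$.

On the other hand, atoms are bounded by $1$. So if $ps\ge q$,
$$\|f\|_{\rm at}\ge\|f\|_{L^p(w)}=\infty .$$
Taking $p=q$ and $s=1$, Theorem 2 forces $p_+\le q$. Thus $p_+=q$.

By (F3)(d), (1) fails for all heat functionals of type III when $ps\ge p_+$. It also fails for Poisson functionals of order $m\ge1$ when $p_+\le ps<p_m^*$.

### 7.4. Failure at and above $p_m^*$

Let $m\ge0$ with $p_m^*<\infty$. This means $\gamma>2m+1$, and then $p_m^*=n/(\gamma-2m-1)$. We construct $f\in L^2$ such that
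$$|f|+N_Hf\lesssim(1+|x|)^{-J},\qquad Tf(x)\gtrsim|x|^{2m+1-\gamma}\quad\text{near }0,\tag{12}$$
for every Poisson functional $T$ of order $m$. For $ps\ge p_m^*$, this gives $f,N_Hf\in L^p(w)$ and $Tf\notin L^p(w)$. By Theorem 2, that proves all the remaining assertions of Theorem 3.

**An explicit Poisson extension.** The function $K(r,z)=(r^2+z^2)^{(1-d)/2}$ satisfies
$$\Big(\partial_z^2+\partial_r^2+\frac{d-1}r\partial_r\Big)K=0 .$$
For finitely many $\tau_l>0$ and $c_l\in\mathbb C$, to be chosen below, put
$$g(r,t)=\sum_lc_l\,(\partial_z^{2J}K)(r,\tau_l+\kappa^{-1/4}t),\qquad u=Eg,\qquad f=u(\cdot,0).$$
Since $|\arg\kappa^{-1/4}|<\pi/4$, the points $z=\tau_l+\kappa^{-1/4}t$ with $t\ge0$ satisfy $\operatorname{Re}(r^2+z^2)\approx(1+r+t)^2$. Consequently
$$|E\,\partial_z^jK|\lesssim r^{-\gamma}(1+r+t)^{1-n+2\gamma-j}.$$
The spatial gradient obeys the same bound with an extra factor $1/r$.

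As $\gamma+1<n/2$, these bounds and (11) show the following: $u\in C^\infty([0,\infty);D(L))$; $\partial_t^2u=Lu$; and $u,\partial_tu\to0$ in $L^2$ as $t\to\infty$. They also show that $f=L^Jf_0$ for some $f_0\in D(L^J)$.

Put $y=\partial_tu+\sqrt Lu$. Then $\partial_ty=\sqrt Ly$, so $y(t)=e^{-(t'-t)\sqrt L}y(t')$ for $t'>t$. The right side tends to $0$ as $t'\to\infty$. Hence $y=0$, and $u=e^{-t\sqrt L}f$.

**Choice of coefficients.** Let $\Sigma_j=\sum_lc_l\tau_l^{1-d-2J-j}$. Because $\operatorname{Re}d>2$, the derivative $\partial_t^jg(0,0)$ is a nonzero constant times $\Sigma_j$. The function $g(r,0)$ is even in $r$, and for even $j$ its Taylor coefficient of $r^j$ is a multiple of $\Sigma_j$.

Distinct powers of $\tau$ are linearly independent on $(0,\infty)$. We can therefore choose $\tau_l$ and $c_l$ so that
$$\Sigma_j=0\quad\text{for all even }j\le2n,\qquad\partial_t^{2m+1}g(0,0)=1 .$$

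**The upper bound in (12).** Near $0$ we have $g(r,0)=O(r^{2n})$. Hence $|f|\lesssim(1+|x|)^{-2J}$, and $N_Hf$ is bounded.

Let $|x|$ be large. For $t\ge|x|^{1/2}$, the identity $f=L^Jf_0$ gives
$$\langle e^{-t^2L}f\rangle_{B(x,2t)}\lesssim t^{-2J}\le|x|^{-J}.$$
For $t<|x|^{1/2}$, split $f$ at radius $|x|/2$. By (F1), the same average is at most
$$C|x|^{-2J}+Ct^{-n/2}e^{-c|x|^2/t^2}\lesssim|x|^{-J}.$$

**The lower bound in (12).** We have $L^mu=Eg_m$ with $g_m=\partial_t^{2m}g$. Since $2m<n$, our choice of coefficients gives, near $(0,0)$,
$$g_m=t+O(t^2+r^2),\qquad\partial_rg_m=O(r).$$
For small $x\ne0$, the region
$$\{(y,t):\ |x|/2<|y|<|x|,\ \ 2|x|<t<4|x|\}$$
lies in the cone with vertex $x$. Since $\sigma\ne0$, both $|L^mu|$ and $|t\,\partial_rL^mu|$ are at least $c|x|^{1-\gamma}|Y(y/|y|)|$ on this region. Integrating over it gives the lower bound in (12) for the square functions of order $m$. For $N_P$, where $m=0$, use the point $(0,3|x|)$ of the cone. This proves (12) and Theorem 3. ∎
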